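\documentclass[12pt,a4paper,twoside,reqno]{amsart}

\usepackage{hyperref,url}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}

\title[A direct proof of T-duality]{A direct proof of T-duality for the Hull-Strominger system on torus bundles over K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rk}{rk}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\VV}{{\mathbb V}}
\newcommand{\WW}{{\mathbb W}}
\newcommand{\cO}{{\mathcal O}}

\begin{document}

\begin{abstract}
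Garcia-Fernandez constructed solutions of the Hull-Strominger system on torus bundles over K3 surfaces and proved that they are exchanged by T-duality. We give a short proof of the duality, in which the metrics, the gauge fields and the $\operatorname{SU}(3)$-structures are all matched by one linear identity on the correspondence space. We also construct the solutions without moduli spaces of sheaves, by applying the Serre construction to a curve of least area. This gives the exact range of Chern classes in which they exist.
\end{abstract}

\maketitle

\section{Introduction}

Consider a compact complex threefold $X$ with a holomorphic volume form $\Omega$, and a real number $\alpha \neq 0$. The unknowns of the Hull-Strominger system \cite{Hull,Strom} are a hermitian form $\omega$, a unitary connection $\nabla$ on the tangent bundle, and a unitary connection $A$ on an auxiliary hermitian bundle. We study the version in which both connections are Hermite-Yang-Mills:
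\begin{equation}\label{eq:HS}
\begin{split}
F_A^{0,2} = R_\nabla^{0,2} = 0, \qquad F_A \wedge \omega^2 = R_\nabla \wedge \omega^2 & = 0,\\
d(\|\Omega\|_\omega \omega^2) & = 0,\\
dd^c \omega - \frac{\alpha}{4}(\tr R_\nabla \wedge R_\nabla - \tr F_A \wedge F_A) & = 0.
\end{split}
\end{equation}
Here $d^c = i(\bar\partial - \partial)$, and traces are taken on the underlying real bundles. With complex traces one should replace $\alpha$ by $\alpha/2$ in what follows.

Fu and Yau \cite{FuYau} solved the system, with the Chern connection in the role of $\nabla$, on the torus bundles over K3 surfaces introduced by Goldstein and Prokushkin \cite{GoPro}. Garcia-Fernandez \cite{GF} observed that on these manifolds the version \eqref{eq:HS} reduces to a Laplace equation. His main result, \cite[Theorem 3.5]{GF}, says that the solution with Chern classes $\kappa$ and fibre size $t$ is T-dual to a solution with Chern classes $-t\kappa$ and fibre size $t^{-1}$, whenever $t\kappa$ is integral.

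Our first aim is a simpler proof of this result, which is Theorem \ref{thm:dual} below. The argument in \cite{GF} transforms a generalized metric by the isomorphism of Cavalcanti and Gualtieri \cite{CaGu}, descends by the theorem of Baraglia and Hekmati that T-duality commutes with reduction \cite{BarHek}, and recovers the $\operatorname{SU}(3)$-structure from the holonomy of a connection with torsion. We keep the dual data and the two-form $F$ of \cite{GF}, and replace those three steps by one observation. Let $\upsilon$, $\upsilon'$ be the connections on the two torus bundles and $g$, $g'$ the two metrics. Then
$$
\iota_w F = g'(w,\cdot) - g(w,\cdot) \qquad \text{whenever} \quad \upsilon'(w) = t\,\upsilon(w).
$$
So the duality simply multiplies vertical vectors by $t$, and its effect on each field can be read off. The relation $\upsilon' = t\upsilon$ is the familiar rule for chiral currents in the work of Buscher \cite{Buscher} and of Ro\v cek and Verlinde \cite{RoVer}. For related treatments, see \cite{DMS} on T-duality as a generalized isometry, and \cite{Cus} on the transport of $\operatorname{SU}(3)$-structures with closed torsion.

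Our second aim is to construct the solutions that are being dualized, so that nothing is borrowed from the lemmas of \cite{GF}. The difficulty is to find instantons of given charge on an arbitrary Ricci-flat K3 surface. In \cite{GF} these are drawn from the theory of moduli spaces of stable sheaves \cite{PeTo}. We write them down as extensions, after rotating the complex structure so that the surface contains a small curve. Apart from basic surface theory, we need only the Donaldson-Uhlenbeck-Yau theorem and a lattice point bound of Blichfeldt. The outcome, Theorem \ref{thm:exist}, is that a gauge bundle of rank $r \geqslant 2$ carries a solution of this type if and only if $c_2 = 0$ or $c_2 \geqslant 4$. This extends the range $r \leqslant c_2$ of \cite[Theorem 2.5]{GF}, and shows that three cases must be removed from it (Remark \ref{rem:range}). The duality theorem is not affected, and its proof is independent of this construction.

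We claim no novelty for the existence of instantons as such. Other routes to it are Taubes' gluing theorem \cite{Taubes} and the deformation of torsion-free sheaves \cite{Art}; see also \cite{TeTo} for non-algebraic K3 surfaces. Toma used hyperk\"ahler rotation to produce bundles with small $c_2$ on tori \cite{Toma}. The Serre construction has been applied to the Hull-Strominger system on particular K3 orbifolds, for $c_2 \geqslant 5$ (see \cite{FGM}). Short vectors in the cohomology lattice are a standard tool in systolic geometry \cite{Fan,Katz}. We have not found these ingredients combined as in Lemmas \ref{lem:curve} and \ref{lem:instanton}.

\section{Solutions on Goldstein-Prokushkin threefolds}\label{sec:exist}

Fix a K3 surface $S$, not necessarily algebraic, with a Ricci-flat K\"ahler form $\omega_S$ and a holomorphic volume form $\Omega_S$. Write $Q(\beta) = \beta \cdot \beta$ for the intersection form. Let $\omega_1,\omega_2$ be closed anti-self-dual two-forms whose classes $\kappa_j = [\omega_j/2\pi]$ are integral. There is a principal $T^2$-bundle $p \colon X \to S$ with Chern classes $\kappa = (\kappa_1,\kappa_2)$ and a connection $\upsilon = (\upsilon_1,\upsilon_2)$ such that $d\upsilon_j = \omega_j$. We usually omit pull-backs of forms. For $t > 0$ and $u \in C^\infty(S)$, put
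\begin{equation}\label{eq:ansatz}
\sigma = \upsilon_1 + i\upsilon_2, \qquad \Omega = \Omega_S \wedge \sigma, \qquad \omega_{t,u} = e^u\omega_S + \frac{it}{2}\sigma \wedge \bar\sigma.
\end{equation}
Since $\Omega_S \wedge \omega_j = 0$, the form $\Omega$ is closed. It therefore defines a complex structure on $X$, for which $p$ is holomorphic and $\omega_{t,u}$ is hermitian. The corresponding Riemannian metric is
$$
g = e^u g_S + t(\upsilon_1^2 + \upsilon_2^2).
$$

Let $\VV = TS \oplus \CC$, a hermitian bundle with $c_1 = 0$ and $c_2 = 24$. We identify $TX$ with $p^*\VV$ through the complex linear isometry $(e^{u/2}dp,\, t^{1/2}\sigma)$. Thus every unitary connection on $\VV$ pulls back to an $\omega_{t,u}$-unitary connection on $TX$.

By an \emph{instanton} we mean a unitary connection over $S$ with anti-self-dual curvature, that is, with primitive curvature of type $(1,1)$. The Levi-Civita connection, extended trivially to $\VV$, is an instanton because $S$ is Ricci-flat. The next two lemmas provide instantons on the gauge bundle.

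The notion of instanton depends only on the orientation and the conformal class of the metric. We may therefore use any complex structure in the hyperk\"ahler sphere of $g_S$, and in these two lemmas we scale its K\"ahler form $\omega$ so that $Q([\omega]) = 1$. The classes $[\omega]$ then fill the unit sphere of the self-dual part of $H^2(S,\RR)$. The \emph{area} of a divisor $D$ is $D \cdot [\omega]$. A non-zero effective divisor of least area will be called a \emph{smallest curve}. It is necessarily reduced and irreducible.

\begin{lemma}\label{lem:curve}
For some complex structure in the hyperk\"ahler sphere, smallest curves exist, lie in finitely many linear systems, and have arithmetic genus at most two.
\end{lemma}

\begin{proof}
Blichfeldt's theorem \cite{Bli} states that a lattice of covolume one in Euclidean $\RR^N$ has a non-zero vector of squared length at most $\frac{2}{\pi}\Gamma(2 + N/2)^{2/N}$. Split $\eta \in H^2(S,\RR)$ into self-dual and anti-self-dual parts, and set
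$$
\|\eta\|^2 = Q(\eta^+) - Q(\eta^-) = 2Q(\eta^+) - Q(\eta).
$$
As $Q$ is unimodular, $H^2(S,\ZZ) \cong \ZZ^{22}$ has covolume one for this norm. Since $12! < (2\pi)^{11}$, there is an integral class $\eta \neq 0$ with
$$
\|\eta\|^2 \leqslant \tfrac{2}{\pi}(12!)^{1/11} < 4.
$$
Now $Q$ is even and $|Q(\eta)| \leqslant \|\eta\|^2$, so $|Q(\eta)| \leqslant 2$ and $Q(\eta^+) < 3$.

Choose the complex structure so that $\eta^+$ is a multiple of $[\omega]$. Then $\eta$ has type $(1,1)$, so it is the class of a line bundle $L$. By Riemann-Roch, $\chi(L) = 2 + Q(\eta)/2 > 0$, so $L$ or $L^{-1}$ has a non-zero section. Its divisor is non-zero and has area $Q(\eta^+)^{1/2} < \sqrt{3}$.

An irreducible curve $D$ of area $a$ has $D^2 \geqslant -2$ by adjunction, so $\|D\|^2 \leqslant 2a^2 + 2$. Hence the irreducible curves of area less than $\sqrt 3$ lie in finitely many classes, each of which determines a linear system. In particular the least area $a$ is attained. A smallest curve satisfies $D^2 \leqslant a^2 < 3$, so its genus $D^2/2 + 1$ is at most two.
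\end{proof}

\begin{lemma}\label{lem:instanton}
A hermitian bundle $\WW$ over $S$ with rank $r \geqslant 2$, $c_1 = 0$ and $c_2 = n$ carries an instanton if and only if $n = 0$ or $n \geqslant 4$.
\end{lemma}

\begin{proof}
Smooth complex bundles on $S$ are classified by their rank and Chern classes. This settles existence for $n = 0$, and for $n \geqslant 4$ it lets us assume $r = 2$, by adding a trivial summand. By the Donaldson-Uhlenbeck-Yau theorem \cite{Don,UY}, a slope-stable bundle of degree zero on a compact K\"ahler surface carries an instanton. So we need a stable bundle of rank two with $c_1 = 0$ and $c_2 = n$, for the complex structure of Lemma \ref{lem:curve}.

Among the smallest curves, take one, $C$, of largest genus $\gamma \leqslant 2$. For any smallest curve $D$, the sequence $0 \to \cO \to \cO(D) \to K_D \to 0$ gives
$$
h^0(\cO(D)) \leqslant \gamma + 1.
$$
Likewise $h^0(\cO(2C)) \leqslant \gamma + 1 + h^0(K_C^2)$, which is at most $1$, $3$, $6$ for $\gamma = 0,1,2$ respectively.

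If $\gamma \leqslant 1$, put $Y = S$. If $\gamma = 2$, then $|2C| \cong \mathbb{P}^5$ by Riemann-Roch. Its reducible or non-reduced members are sums of two smallest curves, so they form finitely many families of dimension at most four. In this case let $Y$ be a reduced irreducible member of $|2C|$. In all cases, $Y$ is irreducible, it lies in no smallest curve, and the restriction of $H^0(\cO(2C))$ to $Y$ has dimension at most $2\gamma + 1$.

Let $Z$ consist of $n + 2\gamma - 2 \geqslant 2\gamma + 2$ general points of $Y$. In a $k$-dimensional space of sections on $Y$, only zero vanishes at $k$ general points. Applying this to $\cO(2C)$ and to the finitely many bundles $\cO(D)$, we find:
\begin{enumerate}[(i)]
\item a section of $\cO(2C)$ vanishing at all points of $Z$ but one vanishes on $Z$;
\item no smallest curve contains $Z$.
\end{enumerate}

Property (i) is the Cayley-Bacharach condition, so the Serre construction \cite[Theorem 5.1.1]{HL} gives a locally free extension
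$$
0 \to \cO(-C) \to E \to I_Z(C) \to 0.
$$
This step does not require projectivity. Indeed, Serre duality gives an exact sequence
$$
\Ext^1(I_Z(C),\cO(-C)) \to H^0(\cO_Z(2C))^* \to H^0(\cO(2C))^*,
$$
and an extension is locally free when its image in the middle term is non-zero at every point of $Z$. By (i), a general element of the kernel of the second map has this property. We have $c_1(E) = 0$ and $c_2(E) = |Z| - C^2 = n$.

If $E$ were not stable, some line bundle $L$ of non-negative degree would map non-trivially to $E$. Since $\cO(-C)$ has negative degree, $L$ would then map non-trivially to $I_Z(C)$. The resulting divisor in $|\cO(C) \otimes L^{-1}|$ would contain $Z$ and have area at most that of $C$. This contradicts (ii), so $E$ is stable.

Conversely, suppose that $\WW$ carries an instanton. Let $\WW_0$ be the orthogonal complement of the trivial subbundle spanned by the parallel sections. By Bochner's formula, holomorphic sections of $\WW_0$ and of $\WW_0^*$ are parallel, hence zero. Therefore
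$$
2\rk \WW_0 - n = \chi(\WW_0) = -h^1(\WW_0) \leqslant 0.
$$
If $n \neq 0$ then $\rk \WW_0 \geqslant 2$, and so $n \geqslant 4$.
\end{proof}

We return to the original complex structure and to the ansatz \eqref{eq:ansatz}. The following computation is that of \cite{FuYau,GF,GoPro}.

\begin{lemma}\label{lem:reduce}
Let $\nabla$ and $A$ be unitary connections on $\VV$ and $\WW$. Then the triple $(\omega_{t,u},p^*\nabla,p^*A)$ solves \eqref{eq:HS} if and only if $\nabla$ and $A$ are instantons and
\begin{equation}\label{eq:Laplace}
dd^c e^u \wedge \omega_S = t(\omega_1^2 + \omega_2^2) + \frac{\alpha}{4}(\tr R_\nabla \wedge R_\nabla - \tr F_A \wedge F_A).
\end{equation}
\end{lemma}

\begin{proof}
We have
$$
\omega_{t,u}^2 = e^{2u}\omega_S^2 + 2te^u\omega_S \wedge \upsilon_1 \wedge \upsilon_2.
$$
Hence a two-form on $S$ pulls back to a primitive $(1,1)$-form exactly when it is anti-self-dual, which accounts for the first line of \eqref{eq:HS}. As $\|\Omega_S\|$ is constant, $\|\Omega\|_{\omega_{t,u}}$ is a constant multiple of $e^{-u}$. The second line then follows from $\omega_S \wedge \omega_j = 0$. Finally, $d\sigma$ has type $(1,1)$, so $d^c\sigma = i\,d\sigma$ and
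\begin{equation}\label{eq:dc}
d^c\omega_{t,u} = d^c e^u \wedge \omega_S - t(\omega_1 \wedge \upsilon_1 + \omega_2 \wedge \upsilon_2).
\end{equation}
Applying $d$ turns the third line into \eqref{eq:Laplace}.
\end{proof}

\begin{theorem}\label{thm:exist}
Let $t > 0$, and let $\WW$ be a hermitian bundle over $S$ with rank $r \geqslant 2$ and $c_1(\WW) = 0$. The system \eqref{eq:HS} has a solution on $X$ of the form $(\omega_{t,u},p^*\nabla,p^*A)$, with $A$ a connection on $\WW$, if and only if
\begin{equation}\label{eq:c2}
c_2(\WW) = 24 + \frac{t}{\alpha}\big(Q(\kappa_1) + Q(\kappa_2)\big)
\end{equation}
and this number is zero or at least four.
\end{theorem}

\begin{proof}
By Lemmas \ref{lem:instanton} and \ref{lem:reduce}, it remains to decide when \eqref{eq:Laplace} can be solved for given instantons $\nabla$ and $A$. The operator $f \mapsto dd^c f \wedge \omega_S$ is the Laplacian of $S$ times a constant multiple of the volume form. Its image consists of the four-forms with integral zero, and a solution $f$ can be made positive by adding a constant. Since $\int_S \tr F_A \wedge F_A = 16\pi^2 c_2(\WW)$, and similarly for $\nabla$, the right-hand side of \eqref{eq:Laplace} has integral
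$$
4\pi^2\Big(t\big(Q(\kappa_1) + Q(\kappa_2)\big) + \alpha\big(24 - c_2(\WW)\big)\Big).
$$
This vanishes exactly when \eqref{eq:c2} holds.
\end{proof}

\begin{remark}\label{rem:range}
In \cite[Theorem 2.5]{GF} existence is asserted under \eqref{eq:c2} and $r \leqslant c_2(\WW)$, an inequality which forces $r \geqslant 2$. Theorem \ref{thm:exist} proves that assertion except for
$$
(r,c_2) = (2,2),\ (2,3),\ (3,3),
$$
and disproves it in these three cases. They do occur, for suitable $\alpha$, whenever $\kappa \neq 0$. The non-emptiness result quoted there from \cite{PeTo} concerns torsion-free sheaves whose rank is prime to $c_1$, whereas here one needs a vector bundle with $c_1 = 0$.
\end{remark}

\section{T-duality of the solutions}\label{sec:Tdual}

We first spell out what it means for two solutions to be T-dual, following \cite{BarHek,CaGu,GF3,GF}. Let $G$ be a compact semisimple group with a non-degenerate invariant pairing $\langle\cdot,\cdot\rangle$ on its Lie algebra $\mathfrak{g}$. Let $M \to B$ be a principal bundle for a torus $T$, and let $\pi \colon P \to M$ be the pull-back of a principal $G$-bundle $P_0 \to B$. A connection $\theta$ on $P$ has a Chern-Simons form
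$$
CS(\theta) = \langle F_\theta \wedge \theta\rangle - \tfrac16\langle\theta,[\theta,\theta]\rangle, \qquad dCS(\theta) = \langle F_\theta \wedge F_\theta\rangle.
$$
A \emph{string class} $\tau \in H^3(P,\RR)$ is the class of a closed form $\hat H = \pi^*H + CS(\theta)$. All data are assumed $T$-invariant. Primes denote a second set of data over the same $P_0$, and $q,q'$ are the projections of $P \times_{P_0} P'$ onto its factors.

\begin{definition}[\cite{BarHek}]\label{def:triples}
The triples $(M,P,\tau)$ and $(M',P',\tau')$ are \emph{T-dual} if, for some such representatives $\hat H$ and $\hat H'$, there is a $T \times T'$-invariant two-form $F$ on $P \times_{P_0} P'$ which pairs $\Ker dq$ with $\Ker dq'$ non-degenerately and satisfies
$$
dF = q^*\hat H - q'^*\hat H'.
$$
\end{definition}

The form $F$ determines the \emph{duality isomorphism}
$$
\varphi \colon (TP \oplus T^*P)/T \to (TP' \oplus T^*P')/T'.
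$$
By definition, $\varphi(v + \xi) = v' + \xi'$ when there is a tangent vector $w$ to $P \times_{P_0} P'$ with
\begin{equation}\label{eq:phi}
dq(w) = v, \qquad dq'(w) = v', \qquad q'^*\xi' = q^*\xi + \iota_w F.
\end{equation}
Non-degeneracy ensures that each $v + \xi$ admits exactly one such $w$. The map $\varphi$ preserves the natural pairings and the Dorfman brackets twisted by $\hat H$ and $\hat H'$ \cite[Theorem 3.1]{CaGu}.

Now let $\dim M = 6$. A \emph{solution} on $(M,P)$ is a triple $(\Omega,\omega,\theta)$ satisfying \eqref{eq:HS}, with the single connection $\theta$ in place of $\nabla$ and $A$, and with $dd^c\omega = \langle F_\theta \wedge F_\theta\rangle$ as the last equation. It has a Riemannian metric $g$ and an $\operatorname{SU}(3)$-structure $(\psi,\omega)$, where $\psi = \Omega/\|\Omega\|_\omega$. On $P$ it defines
$$
\hat H = -\pi^*d^c\omega + CS(\theta), \qquad \hat g = \pi^*g + \langle\theta,\theta\rangle.
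$$
The class $[\hat H]$ is its string class, and the graph
$$
V_+ = \{v + \hat g(v,\cdot) : v \in TP\}
$$
is its generalized metric. For $a \in \mathfrak{g}$ with fundamental vector field $a^\sharp$, the sections $k(a) = a^\sharp + \langle a,\theta\rangle$ span a subbundle $K \subset V_+$. The transitive Courant algebroid of the solution is $K^\perp/G$. Its generalized metric $(V_+ \cap K^\perp)/G$ is the part of $V_+$ with $\theta(v) = 0$. This is identified with $TM$ by $d\pi$, and so it carries the $\operatorname{SU}(3)$-structure.

\begin{definition}\label{def:solutions}
Two solutions are \emph{T-dual} if their forms $\hat H$, $\hat H'$ satisfy Definition \ref{def:triples} with a $G$-invariant form $F$, and:
\begin{enumerate}[(a)]
\item $\varphi(V_+) = V'_+$, and $\varphi(k(a)) = k'(a)$ for all $a \in \mathfrak{g}$;
\item the isomorphism $TM/T \to TM'/T'$ induced by $\varphi$ on $V_+ \cap K^\perp$ pulls $(\psi',\omega')$ back to $(\psi,\omega)$;
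\item the functions $\|\Omega\|_\omega \operatorname{vol}_g(\text{fibre})$ and $\|\Omega'\|_{\omega'} \operatorname{vol}_{g'}(\text{fibre})$ on $B$ agree up to a constant factor.
\end{enumerate}
\end{definition}

By (a), $\varphi$ restricts to a map $K^\perp/(G \times T) \to K'^\perp/(G \times T')$, and this restriction is the heterotic T-duality isomorphism of \cite{BarHek}. Conditions (a) and (b) say that it exchanges the generalized metrics and the $\operatorname{SU}(3)$-structures, which is the sense of T-duality in \cite[Theorem 3.5]{GF}. Condition (c) is the dilaton shift of \cite{Buscher,GF3}.

To apply this to Section \ref{sec:exist}, write $p_\kappa \colon X_\kappa \to S$ for the torus bundle with Chern classes $\kappa$. An instanton on a bundle with $c_1 = 0$ induces a connection on the determinant whose curvature is exact and anti-self-dual, hence zero. As $S$ is simply connected, the instanton is special unitary. So instantons $\nabla$ on $\VV$ and $A$ on $\WW$ define a connection $\theta_0$ on a principal bundle $P_0 \to S$, with
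$$
G = \operatorname{SU}(3) \times \operatorname{SU}(r), \qquad \langle\cdot,\cdot\rangle = \frac{\alpha}{4}\big(\tr_{\mathfrak{su}(3)} - \tr_{\mathfrak{su}(r)}\big).
$$
A solution $(\omega_{t,u},p_\kappa^*\nabla,p_\kappa^*A)$ of \eqref{eq:HS} is then a solution on $(X_\kappa,P_\kappa)$, where $P_\kappa = p_\kappa^*P_0$ and $\theta = p_\kappa^*\theta_0$. Denote its string class by $\tau_{\kappa,t}$.

\begin{theorem}[{\cite[Theorem 3.5]{GF}}]\label{thm:dual}
Let $(\omega_{t,u},p_\kappa^*\nabla,p_\kappa^*A)$ be any solution of \eqref{eq:HS} on $X_\kappa$ of the form considered in Theorem \ref{thm:exist}. Suppose that $t\kappa$ is integral, and put
$$
\kappa' = -t\kappa, \qquad t' = t^{-1}.
$$
Then $(\omega_{t',u},p_{\kappa'}^*\nabla,p_{\kappa'}^*A)$ solves \eqref{eq:HS} on $X_{\kappa'}$. The triples $(X_\kappa,P_\kappa,\tau_{\kappa,t})$ and $(X_{\kappa'},P_{\kappa'},\tau_{\kappa',t'})$ are T-dual, and so are the two solutions.
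\end{theorem}

\begin{proof}
The connection $\upsilon'$ on $X_{\kappa'}$ has curvature $\omega'_j = -t\omega_j$. Thus $t'(\omega'_j)^2 = t\omega_j^2$, and equation \eqref{eq:Laplace} is unchanged. By Lemma \ref{lem:reduce}, the primed data are a solution.

We work on $P_\kappa \times_{P_0} P_{\kappa'}$, where $\theta = \theta'$ because both are pulled back from $P_0$. The two-form
$$
F = \upsilon_1 \wedge \upsilon'_1 + \upsilon_2 \wedge \upsilon'_2
$$
is invariant under $G$ and both tori, and it pairs the two fibres non-degenerately. By \eqref{eq:dc},
$$
\hat H - \hat H' = \sum_j \omega_j \wedge (t\upsilon_j + \upsilon'_j) = dF.
$$
Hence the triples are T-dual.

Given $v \in TP_\kappa$, let $w$ be its unique lift with $\upsilon'(w) = t\upsilon(w)$, and put $v' = dq'(w)$. The map $v \mapsto v'$ is an isomorphism. The tensors $\hat g$ and $\hat g'$ differ only in their torus parts, so
\begin{equation}\label{eq:key}
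\begin{split}
\iota_w F & = \sum_j \big(\upsilon_j(w)\,\upsilon'_j - \upsilon'_j(w)\,\upsilon_j\big)\\
& = \sum_j \big(t'\upsilon'_j(w)\,\upsilon'_j - t\upsilon_j(w)\,\upsilon_j\big) = \hat g'(w,\cdot) - \hat g(w,\cdot).
\end{split}
\end{equation}
By \eqref{eq:phi}, this says that
$$
\varphi\big(v + \hat g(v,\cdot)\big) = v' + \hat g'(v',\cdot).
$$
For $v = a^\sharp$ we have $v' = a^\sharp$, so both parts of (a) hold.

The induced map $TX_\kappa/T^2 \to TX_{\kappa'}/T^2$ covers the identity of $TS$ and pulls $\sigma'$ back to $t\sigma$. By \eqref{eq:ansatz}, it pulls $\omega_{t',u}$ back to $\omega_{t,u}$ and $\Omega'$ back to $t\Omega$. Therefore $\|\Omega'\| = t\|\Omega\|$, and $\psi'$ pulls back to $\psi$, which is (b). The fibre volumes are constant along $S$, so (c) holds as well.
\end{proof}

\begin{remark}
The map in (b) pulls $(t')^{1/2}\sigma'$ back to $t^{1/2}\sigma$. Under the identifications of Section \ref{sec:exist} it is therefore the identity of $\VV$, so it also matches the connections on the two tangent bundles.
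\end{remark}

As noted in \cite{GF}, the duality can change the topology. The homotopy sequence of the fibration identifies $\pi_1(X_\kappa)$ with the cokernel of $\kappa \colon H_2(S,\ZZ) \to \ZZ^2$. Suppose that $\kappa_1,\kappa_2$ are a basis of a primitive sublattice and that $t \geqslant 2$ is an integer. Choose $\alpha$ so that the right-hand side of \eqref{eq:c2} is an integer at least four. Then Theorems \ref{thm:exist} and \ref{thm:dual} give a solution on a simply connected threefold whose T-dual has fundamental group $(\ZZ/t\ZZ)^2$.

\end{document}
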